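\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[The numerical criterion for the supercritical dHYM equation]{A short proof of the numerical criterion for the supercritical deformed Hermitian-Yang-Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Gao Chen's theorem that the solvability of the supercritical deformed Hermitian-Yang-Mills equation is decided by integrals on subvarieties. The proof uses no product manifold, no resolution of singularities, no induction on the dimension and no gluing. When there is no subsolution, the Hahn-Banach theorem produces an obstructing measure. We rule this measure out by putting its heat flow on the right-hand side of the equation.
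\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the numerical criterion for the supercritical deformed Hermitian-Yang-Mills equation. The equation comes from mirror symmetry, where it corresponds to the special Lagrangian condition \cite{MMMS, LYZ}. Let $(M^n,\chi)$ be a compact connected K\"ahler manifold and let $\omega_0$ be a real closed $(1,1)$-form. One looks for a smooth function $\varphi$ such that the eigenvalues $\lambda_i$ of $\omega_0+\ddb\varphi$ with respect to $\chi$ satisfy
\begin{equation}\label{dHYM}
\sum_{i=1}^n\arccot(\lambda_i)=\theta_0,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. The supercritical range is $0<\theta_0<\pi$.

Collins-Jacob-Yau \cite{CJY} solved \eqref{dHYM} in this range assuming a suitable subsolution. They conjectured that solvability is governed by the numbers
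\[
Z_V(\omega)=\int_V\bigl(\mathrm{Re}(\omega+\sqrt{-1}\chi)^p-\cot(\theta_0)\,\mathrm{Im}(\omega+\sqrt{-1}\chi)^p\bigr),\qquad p=\dim V,
\]
where $V$ runs over the analytic subvarieties of $M$. These numbers add over top-dimensional components, so we take all subvarieties to be irreducible. Chen \cite{Chen20, Chen21} proved such a criterion in terms of \emph{test families}. These are smooth families $\omega_{t,0}$, $t\in[0,\infty)$, of real closed $(1,1)$-forms such that

(A) $\omega_{0,0}=\omega_0$;

(B) $\omega_{s,0}>\omega_{t,0}$ whenever $s>t$;

(C) $\omega_{t,0}>\cot(\frac{\theta_0}{n})\chi$ for all large $t$.

\begin{theorem}[Main Theorem]\label{Main}
Let $\theta_0\in(0,\pi)$ and suppose that $Z_M(\omega_0)=0$. The following conditions are equivalent.

(1) Equation \eqref{dHYM} has a smooth solution.

(2) For every test family there is $\epsilon_1>0$ such that
\[Z_V(\omega_{t,0})\ge(n-p)\epsilon_1\int_V\chi^p\]
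for all $t\ge0$ and all subvarieties $V$, where $p=\dim V$.

(3) Such an $\epsilon_1$ exists for at least one test family.

(4) Some test family satisfies $Z_M(\omega_{t,0})\ge0$ and $Z_V(\omega_{t,0})>0$ for all $t\ge0$ and all subvarieties $V\ne M$.
\end{theorem}

\begin{remark}
The equivalence of (1), (2) and (3) is the main theorem of \cite{Chen20}. Condition (4) was added by Chu-Lee-Takahashi \cite{CLT}, following Song's work \cite{Song} on the $J$-equation. It costs nothing extra in our approach.
\end{remark}

The earlier proofs follow the plan of Demailly-P\u{a}un \cite{DP}. In \cite{Chen20, Chen21, CLT}, mass concentration on $M\times M$ gives a singular subsolution. Smooth subsolutions near its singularities are found by desingularization and induction on the dimension, and these are glued to local regularizations. Recently Fu-Li-Zhang-Zhang \cite{FLZZ} proved numerical criteria for a much larger class of equations, extending the projective results of Chen-Nie-Xu \cite{CNX}. Using an idea of Tosatti, they obtain the singular subsolution by duality. They then regularize, glue and argue by induction, and they rely on Lin's existence theorem \cite{Lin}.

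Our strategy is to skip the passage from a singular subsolution to a smooth one. It is enough to find a form which is a subsolution \emph{on average} with respect to one measure. Such a form can be obtained by solving equations on $M$ itself, even when the measure lives on a singular subvariety.

When $n=1$, equation \eqref{dHYM} is a Poisson equation and all four conditions hold. From now on $n\ge2$. We use the following notation.

\begin{definition}
For a real $(1,1)$-form $\omega$, put
\[
G_k(\omega)=\mathrm{Re}(\omega+\sqrt{-1}\chi)^k-\cot(\theta_0)\,\mathrm{Im}(\omega+\sqrt{-1}\chi)^k\qquad(0\le k<n),
\]
\[
G_n(\omega)=\mathrm{Re}(\omega+\sqrt{-1}\chi)^n-\cot(\theta_0)\,\mathrm{Im}(\omega+\sqrt{-1}\chi)^n+\tfrac12\chi^n.
\]
At each point, we identify $\omega$ with its Hermitian matrix $A$ in a $\chi$-unitary frame. Then $G_n(\omega)=g(A)\chi^n$ for a polynomial $g$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $A$, put $\theta_i=\arccot(\lambda_i)$, $Q(A)=\sum_{i=1}^n\theta_i$ and $P(A)=\max_{1\le i\le n}(Q(A)-\theta_i)$. Define
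\[
\Gamma=\{A: P(A)<\theta_0,\ g(A)>0\},\qquad \sigma(A)=\sup\{s: A-sI\in\Gamma\}.
\]
A form is \emph{admissible} if it lies in $\Gamma$ at every point. For a real closed $(1,1)$-form $\alpha$, the class $[\alpha]=\{\alpha+\ddb u: u\in C^\infty(M,\mathbb R)\}$ is \emph{admissible} if it contains an admissible form.
\end{definition}

The term $\frac12\chi^n$ makes the integral over $M$ positive, like the other integrals. This device goes back to the negative twisting functions of \cite{Chen20}, and a constant shift is also used in \cite{FLZZ}. The main theorem reduces to the following statement.

\begin{proposition}\label{Closedness}
Suppose that $[\alpha+\tau\chi]$ is admissible for every $\tau>0$, and that $\int_VG_p(\alpha)>0$ for every $p$-dimensional subvariety $V$, $0\le p\le n$. Then $[\alpha]$ is admissible.
\end{proposition}

Step 1 of its proof is to solve the equation in an admissible class.

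\begin{proposition}\label{Solvability}
Let $\hat\omega$ be closed and admissible, and let $f>0$ be a smooth function with $\int_Mf\chi^n=\int_MG_n(\hat\omega)$. Then there is an admissible $\omega\in[\hat\omega]$ with $G_n(\omega)=f\chi^n$.
\end{proposition}

\begin{remark}
This is known in greater generality \cite{Lin, FangMa}; compare also \cite{CJY, Chen20}. We give a direct proof. Concavity comes from G\aa rding's theorem, in the spirit of \cite{FangMa}, and no blow-up argument is needed.
\end{remark}

Step 2 is to find the obstruction. Let $\Delta=\tr_\chi\ddb$ and $H_r=e^{r\Delta}$. For a Borel probability measure $\mu$ and $r>0$, the formula $\int u\,d\mu_r=\int H_ru\,d\mu$ defines a smooth positive volume form $\mu_r$ of mass one. We write $\nu(u,x)$ for the Lelong number at $x$ of a quasi-plurisubharmonic (quasi-psh) function $u$.

\begin{proposition}\label{Obstruction}
If $[\alpha]$ is not admissible, then there is a probability measure $\mu$ on $M$ with the following property. Let $\hat\omega\in[\alpha+s\chi]$, and let $\omega_j=\hat\omega+\ddb\varphi_j$ be admissible, where $\sup_M\varphi_j=0$ and $\varphi_j$ converges in $L^1$ to a quasi-psh function $\varphi_\infty$. Then for any positive numbers $r_j\to0$,
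\[
\limsup_{j\to\infty}\int_M\sigma(\omega_j)\,d\mu_{r_j}\le s+C_0\int_M\nu(\varphi_\infty,x)\,d\mu(x),
\]
where $C_0$ depends only on $(M,\chi)$.
\end{proposition}

\begin{remark}
The use of the Hahn-Banach theorem in such problems goes back to \cite{HarveyLawson, Lamari}. That Lelong numbers control the positivity lost in smoothing is Demailly's principle \cite{Demailly94}. For the heat flow of plurisubharmonic functions, see \cite{NiTam}.
\end{remark}

Step 3 is to contradict this inequality. We take a subvariety $V$ of least dimension with $\mu(V)>0$, and put a mass $m$ on the right-hand side of the equation, distributed like the heat flow of $\mu|_V$. Suppose for this outline that $V$ has codimension $q>0$. The numerical hypothesis forces the generic Lelong number along $V$ to be $O(m^{1/q})$. It follows that $G_{n-1}(\omega_j)\wedge\chi$ has mass $O(m)$ on a set which carries half of the inserted mass. The Cauchy-Schwarz inequality then bounds the average of $\sigma(\omega_j)$ from below independently of $m$, while the Lelong numbers tend to zero with $m$. Concentrating the right-hand side is an idea of Demailly \cite{Demailly93, DP}. Putting the dual object there and applying Cauchy-Schwarz is the method of Chiose \cite{Chiose} and Popovici \cite{Popovici}.

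Sections 2 and 3 prove Propositions \ref{Solvability} and \ref{Obstruction}. Section 4 proves Proposition \ref{Closedness} and Theorem \ref{Main}. The results we quote are standard and are stated where they are used. None of them is specific to \eqref{dHYM}, and none is a numerical criterion.

\section{The PDE part}

We begin with the linear algebra. G\aa rding's theorem \cite{Garding} says the following. Let $h$ be a real homogeneous polynomial of degree $n$ on a real vector space, and let $h(e)>0$. Suppose that $s\mapsto h(v-se)$ has only real roots for every $v$. Then the vectors $v$ for which all these roots are positive form a convex cone, on which $h^{1/n}$ is concave.

\begin{lemma}\label{Algebra}
(1) The set $\Gamma$ is open, contains $\{Q\le\theta_0\}$, and is stable under adding semipositive matrices. We have $A>\cot(\theta_0)I$ on $\Gamma$, and $g=0$ on $\partial\Gamma$.

(2) If $\omega$ is admissible, $\beta\ge0$ and $0\le k\le n$, then every term of the expansion
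\begin{equation}\label{Binomial}
G_k(\omega+\beta)=\sum_{l=0}^k\binom klG_{k-l}(\omega)\wedge\beta^l
\end{equation}
is a strongly positive form (possibly zero). Moreover, $G_{n-1}(\omega)$ is positive definite.

(3) The set $\Gamma$ is convex and $\log g$ is concave on it.

(4) The function $\sigma$ is smooth, concave, unitarily invariant and $1$-Lipschitz on the space of all Hermitian matrices. Also $\sigma(A+sI)=\sigma(A)+s$ and $\Gamma=\{\sigma>0\}$.

(5) If $\omega$ is admissible, then $G_n(\omega)\le n\sigma(\omega)\,G_{n-1}(\omega)\wedge\chi$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,n\}$, put
\begin{equation}\label{Sine}
g_J=\mathrm{Re}\prod_{j\in J}(\lambda_j+\sqrt{-1})-\cot(\theta_0)\,\mathrm{Im}\prod_{j\in J}(\lambda_j+\sqrt{-1})
=\frac{\sin(\theta_0-\sum_{j\in J}\theta_j)}{\sin\theta_0\prod_{j\in J}\sin\theta_j}.
\end{equation}
Then $g=g_{\{1,\dots,n\}}+\frac12$, and $\partial g_J/\partial\lambda_i=g_{J\setminus\{i\}}$ for $i\in J$. If $P<\theta_0$, then $g_J>0$ whenever $|J|<n$.

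(1) On $\{P<\theta_0\}$, raising an eigenvalue increases $g$ and does not increase $P$. This gives the stability. If $P=\theta_0$, say $Q-\theta_1=\theta_0$, then \eqref{Sine} gives
\[g=\tfrac12-\Bigl(\sin\theta_0\prod_{j=2}^n\sin\theta_j\Bigr)^{-1}<0.\]
Hence $P<\theta_0$ and $g=0$ on $\partial\Gamma$. The other claims are immediate from the definitions and \eqref{Sine}.

(2) The expansion is the binomial theorem. In a unitary frame diagonalizing $\omega$, we have $G_k(\omega)=k!\sum_{|J|=k}g_J\bigwedge_{j\in J}\sqrt{-1}dz^j\wedge d\bar z^j$ for $k<n$. This gives the positivity.

(3) As $s$ runs through $\mathbb R$, $Q(A-sI)$ increases from $0$ to $n\pi$. When it equals $\theta_0+(k-\frac12)\pi$ with $1\le k\le n-1$, formula \eqref{Sine} gives $(-1)^k(g-\frac12)\ge1$, so $g(A-sI)$ has sign $(-1)^k$. The leading term of this polynomial in $s$ is $(-s)^n$. So it changes sign $n$ times, and
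\begin{equation}\label{Roots}
g(A-sI)=\prod_{j=1}^n(\sigma_j-s),\qquad\sigma_1<\dots<\sigma_n.
\end{equation}
By (1), $\{s:A-sI\in\Gamma\}$ is the interval $(-\infty,\sigma(A))$, and its endpoint is a root. Thus $\sigma=\sigma_1$ and $\Gamma=\{\sigma_1>0\}$. Now apply G\aa rding's theorem to $h(A,y)=y^ng(A/y)$ and $e=(I,0)$. The roots are real by \eqref{Roots} if $y\ne0$, and because $h(A,0)=\det A$ if $y=0$. Restricting to $y=1$ gives (3).

(4) The function $\sigma$ is smooth because it is a simple root, and concave because $\Gamma$ is convex. The invariance and the translation rule are clear. By (1), $\sigma$ is monotone, and together with the translation rule this gives the Lipschitz bound.

(5) The logarithmic derivative of \eqref{Roots} at $s=0$ gives
\[\frac{nG_{n-1}(\omega)\wedge\chi}{G_n(\omega)}=\sum_{j=1}^n\frac1{\sigma_j}\ge\frac1\sigma.\qedhere\]
\end{proof}

A more general form of (5) appears in Section 2 of \cite{FLZZ}.

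We will use the following facts about quasi-psh functions \cite{GZ}. For fixed $K$, the quasi-psh functions with $\ddb u\ge-K\chi$ and $\sup_Mu=0$ form a set which is compact in $L^1$ and bounded in $L^2$. If $u_j\to u$ in this set and $v$ is continuous, then $\sup_M(u_j-v)\to\sup_M(u-v)$ (Hartogs' lemma). By Lemma \ref{Algebra} (1), these facts apply to the normalized potentials of the admissible forms in a fixed class.

\begin{proof}[Proof of Proposition \ref{Solvability}]
Fix $\delta>0$ such that $\hat\omega-\delta\chi$ is admissible. We first estimate an admissible solution $\omega=\hat\omega+\ddb\varphi$ with $\sup_M\varphi=0$. The constants $C$ depend only on $M,\chi,\theta_0,\hat\omega,\delta$ and $\|\log f\|_{C^2}$.

\emph{The $C^0$ estimate.} We compare with an auxiliary Monge-Amp\`ere equation, as in \cite{GPT}. By Yau's theorem \cite{Yau}, there are a constant $c>0$ and a K\"ahler form $\delta\chi+\ddb v$ with
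\[(\delta\chi+\ddb v)^n=c(1-\varphi)\chi^n,\qquad\sup_Mv=0.\]
Since $\|\varphi\|_{L^2}\le C$, we have $C^{-1}\le c\le C$, and the density on the right is bounded in $L^2$. By Ko\l odziej's estimate \cite{Kolodziej}, such a bound implies $v\ge-C$. At a minimum point $x$ of $\varphi-v$, we have $\delta\chi+\ddb\varphi\ge\delta\chi+\ddb v>0$. So \eqref{Binomial} gives
\[f\chi^n\ge(\delta\chi+\ddb\varphi)^n\ge c(1-\varphi)\chi^n\quad\text{at }x.\]
Hence $\varphi(x)\ge-C$, and $\varphi\ge v+\varphi(x)-v(x)\ge-C$ on $M$.

\emph{The second order estimate.} The computation is a simple case of those in \cite{HMW, Szekelyhidi}. Order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_n$ and put $\Lambda=\lambda_1-\cot\theta_0>0$. Let $x$ be a maximum point of $\log\Lambda-N\varphi$, where $N$ is chosen below. We claim that
\begin{equation}\label{Claim}
\lambda_1\le C(1+|\nabla\varphi|)\quad\text{at }x.
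\end{equation}
We may assume that $\lambda_1(x)$ is large, so that $\Lambda\ge1$ and $|\omega|\le C\Lambda$ at $x$. Choose normal coordinates for $\chi$ in which $\omega(x)$ is diagonal, and put $w=\omega_{1\bar1}/\chi_{1\bar1}-\cot\theta_0$. Then $w\le\Lambda$ with equality at $x$, so $\log w-N\varphi$ has a local maximum at $x$.

We compute at $x$. Write $g_i$ and $g_{ij}$ for derivatives of $g$ in the eigenvalues, and put
\[F_i=g_i/g>0,\qquad\mathcal F=\sum_iF_i,\qquad\mathcal Lu=\sum_iF_iu_{i\bar i}.\]
Since $g(A)$ is a linear combination of principal minors, differentiating the equation $\log g=\log f$ twice gives
\[
(\log f)_{1\bar1}=\sum_iF_i\nabla_{\bar1}\nabla_1\omega_{i\bar i}
+\sum_{i,j}(\log g)_{ij}\nabla_1\omega_{i\bar i}\overline{\nabla_1\omega_{j\bar j}}
-\sum_{i\ne j}\frac{g_{ij}}g|\nabla_1\omega_{i\bar j}|^2.
\]
The middle sum is nonpositive by concavity, and $g_{ij}>0$ for $i\ne j$. As $\omega$ is closed, $\nabla_1\omega_{i\bar1}=w_i$ and $\nabla_{\bar1}\nabla_1\omega_{i\bar i}=w_{i\bar i}+O(\Lambda)$. For $i>1$, formula \eqref{Sine} gives
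\[\frac{g_i}{g_{i1}}=\lambda_1-\cot\bigl(\theta_0-(Q-\theta_1-\theta_i)\bigr)\le\Lambda.\]
Keeping only the terms with $j=1$ in the last sum, we get
\[\mathcal Lw\ge-C-C\Lambda\mathcal F+\sum_{i>1}\frac{F_i|w_i|^2}{\Lambda}.\]
Since $w_1=N\Lambda\varphi_1$, it follows that
\[\mathcal L\log w\ge-C'(1+\mathcal F)-N^2F_1|\varphi_1|^2,\]
with $C'$ independent of $N$. Concavity also gives
\[-\mathcal L\varphi-\delta\mathcal F\ge\log g(\hat\omega-\delta\chi)-\log g(\omega)\ge-C.\]
Take $N=(C'+1)/\delta$. Then $\mathcal L(\log w-N\varphi)\le0$ yields
\begin{equation}\label{Trace}
F_n\le\mathcal F\le C+CF_1|\nabla\varphi|^2.
\end{equation}

By \eqref{Sine} and the addition formula for the sine,
\[
g_i=\frac{\lambda_i(f-\frac12)+b}{1+\lambda_i^2},\qquad\text{where}\quad b=\frac{\cos(\theta_0-Q)}{\sin\theta_0\prod_{j=1}^n\sin\theta_j}.
\]
Moreover $(f-\frac12)^2+b^2\ge\sin^{-2}\theta_1\ge\lambda_1^2$, so $|b|\ge\lambda_1/2$. The eigenvalue $\lambda_n$ is bounded: it exceeds $\cot\theta_0$, and if it exceeds $\cot\frac{\theta_0}n$, then $f\ge(\lambda_n-\cot\frac{\theta_0}n)^n$ by \eqref{Binomial}. Therefore $F_1\le C|b|/\lambda_1^2$ and $F_n=|F_n|\ge|b|/C-C$. Dividing \eqref{Trace} by $|b|$ gives $1\le C/\lambda_1+C|\nabla\varphi|^2/\lambda_1^2$, which proves \eqref{Claim}.

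By \eqref{Claim} and the $C^0$ estimate, $\sup_M|\omega|\le C(1+\sup_M|\nabla\varphi|)$. The interpolation inequality $\sup|\nabla\varphi|\le\epsilon\sup|\Delta\varphi|+C_\epsilon\sup|\varphi|$ now gives $|\omega|\le C$.

\emph{The continuity method.} Since $g=0$ on $\partial\Gamma$, the form $\omega$ stays in a fixed compact convex subset of $\Gamma$. There the equation $\log g=\log f$ is concave and uniformly elliptic. For such equations, bounds on $\varphi$ and $\ddb\varphi$ give a $C^{2,\gamma}$ bound, by the complex version of the Evans-Krylov theorem \cite{TWWY}. Schauder estimates then bound all higher derivatives in terms of those of $f$.

Consider the right-hand sides $(1-s)G_n(\hat\omega)+sf\chi^n$ for $s\in[0,1]$. The set of $s$ for which there is an admissible solution contains $0$, and it is closed by our estimates. The linearized operator is $u\mapsto nG_{n-1}(\omega)\wedge\ddb u$. As $G_{n-1}(\omega)$ is closed and positive definite, this is an isomorphism from $C^{2,\gamma}/\mathbb R$ onto the $C^\gamma$ top-degree forms of integral zero. So the set is also open, and it contains $1$.
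\end{proof}

\section{Measure as an obstruction}

Proposition \ref{Obstruction} rests on two properties of the heat flow. In this section $C$ depends only on $(M,\chi)$, and $|\omega|$ is the Hilbert-Schmidt norm.

\begin{lemma}\label{Smoothing}
For every real closed $(1,1)$-form $\omega$ and every $r\in(0,1]$, there is $\omega(r)\in[\omega]$ such that
\[\sigma(\omega(r))\ge H_r(\sigma(\omega))-CrH_r(1+|\omega|).\]
\end{lemma}

\begin{proof}
Put $\omega(r)=\omega+\ddb\int_0^rH_s(\tr_\chi\omega)\,ds$. Then $\tr_\chi\omega(r)=H_r(\tr_\chi\omega)$. Since $\omega(r)$ is closed, commuting covariant derivatives gives
\[\partial_r\omega(r)=\ddb\tr_\chi\omega(r)=\Delta\omega(r)+\mathrm{Rm}*\omega(r).\]
Here $\Delta=\frac12\chi^{i\bar j}(\nabla_i\nabla_{\bar j}+\nabla_{\bar j}\nabla_i)$, and the last term is a contraction with the curvature of $\chi$.

Let $\Phi$ be a smooth, concave, unitarily invariant, $1$-Lipschitz function of Hermitian matrices. Parallel transport is unitary, so the chain rule and concavity give $\Delta(\Phi(\omega(r)))\le D\Phi(\Delta\omega(r))$. Hence
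\[(\partial_r-\Delta)\Phi(\omega(r))\ge-Cu_r,\qquad\text{where}\quad u_r=\sqrt{1+|\omega(r)|^2}.\]
For $\Phi(A)=-\sqrt{1+|A|^2}$, the maximum principle gives $u_r\le e^{Cr}H_ru_0$. For $\Phi=\sigma$, it then follows that $\sigma(\omega(r))+(e^{Cr}-1)H_ru_0$ is a supersolution of the heat equation. So it is at least $H_r(\sigma(\omega))$.
\end{proof}

\begin{lemma}\label{Heat-Lelong}
Let $\varphi_j$ be smooth functions with $\ddb\varphi_j\ge-K\chi$ and $\sup_M\varphi_j=0$, converging in $L^1$ to a quasi-psh function $\varphi_\infty$. Let $r_j\to0$ be positive, and let $\mu$ be any probability measure. Then both
\[
\limsup_{j\to\infty}\ r_j\int_M\Delta\varphi_j\,d\mu_{r_j}
\qquad\text{and}\qquad
\limsup_{j\to\infty}\frac1{|\log r_j|}\int_M(-\varphi_j)\,d\mu_{r_j}
\]
are at most $C\int_M\nu(\varphi_\infty,x)\,d\mu(x)$.
\end{lemma}

\begin{proof}
For $j\le\infty$, consider the mass ratios on closed geodesic balls
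\[D_j(x,R)=R^{2-2n}\int_{\bar B(x,R)}(K\chi+\ddb\varphi_j)\wedge\chi^{n-1}.\]
For fixed $R$ they are bounded uniformly in $j$ and $x$, because the total mass is $K\int_M\chi^n$. By Lelong's theorem \cite[III.5]{DemaillyBook}, the Euclidean mass ratio of a closed positive current is nondecreasing in the radius, and its limit at $0$ is a fixed multiple of the Lelong number. Using finitely many charts, we find $R_0>0$ such that
\begin{equation}\label{Monotone}
\begin{gathered}
D_j(x,s)\le CD_j(x,R)\quad\text{for }0<s\le R\le R_0,\\
C^{-1}\nu(\varphi_\infty,x)\le\limsup_{R\to0}D_\infty(x,R)\le C\nu(\varphi_\infty,x).
\end{gathered}
\end{equation}

For $r\le1$, the heat kernel is at most $Cr^{-n}e^{-d(x,y)^2/(Cr)}$ \cite{LiYau}. Fix $R\le R_0$ and integrate this bound against $(K\chi+\ddb\varphi_j)\wedge\chi^{n-1}$. By \eqref{Monotone}, the ball $\bar B(x,R)$ contributes at most
\[Cr^{-n}D_j(x,R)\int_0^\infty s^{2n-2}\,\frac sr\,e^{-s^2/(Cr)}\,ds\le\frac CrD_j(x,R).\]
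Outside this ball the kernel is bounded independently of $r$. Therefore
\[\int_M\Delta\varphi_j\,d\mu_r\le\frac Cr\int_MD_j(x,R)\,d\mu(x)+C_{K,R}\qquad(0<r\le1).\]
We also have
\[\int_M(-\varphi_j)\,d\mu_{r_j}=\int_M(-\varphi_j)\,d\mu_1+\int_{r_j}^1\int_M\Delta\varphi_j\,d\mu_r\,dr,\]
where the first term on the right is bounded in $j$. So both upper limits in the lemma are at most $C\limsup_j\int_MD_j(x,R)\,d\mu$. The balls are closed, so weak convergence gives $\limsup_jD_j(x,R)\le D_\infty(x,R)$. We conclude by the reverse Fatou lemma, applied first as $j\to\infty$ and then, using \eqref{Monotone}, as $R\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Obstruction}]
The set
\[\{u\in C^0(M):u\le\sigma(\omega)\text{ for some }\omega\in[\alpha]\}\]
is convex because $\sigma$ is concave. By assumption it does not meet the open convex cone of positive functions. The Hahn-Banach theorem gives a nonzero continuous functional which is nonnegative on this cone and nonpositive on our set. After scaling, it is a probability measure $\mu$. By the translation rule for $\sigma$,
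\[\int_M\sigma(\omega)\,d\mu\le s\qquad\text{for all }\omega\in[\alpha+s\chi].\]
Applying this to the form $\omega_j(r_j)$ of Lemma \ref{Smoothing}, we get
\[\int_M\sigma(\omega_j)\,d\mu_{r_j}\le s+Cr_j\int_M(1+|\omega_j|)\,d\mu_{r_j}.\]
Since $\omega_j>\cot(\theta_0)\chi$, the function $|\omega_j|-\Delta\varphi_j$ is bounded above independently of $j$. Lemma \ref{Heat-Lelong} finishes the proof.
\end{proof}

\section{Completion of the proof}

We need the smooth case of the Bedford-Taylor comparison principle, adapted to the forms $G_k$.

\begin{lemma}\label{Comparison}
Let $\hat\omega$ be closed, and suppose that $\omega_u=\hat\omega+\ddb u$ and $\omega_v=\hat\omega+\ddb v$ are admissible. Then for $1\le k\le n$,
\[\int_{\{u<v\}}G_k(\omega_v)\wedge\chi^{n-k}\le\int_{\{u<v\}}G_k(\omega_u)\wedge\chi^{n-k}.\]
\end{lemma}

\begin{proof}
The first integrand minus the second is $\ddb(v-u)\wedge S$, where
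\[S=k\int_0^1G_{k-1}((1-s)\omega_u+s\omega_v)\wedge\chi^{n-k}\,ds.\]
This form is closed, and it is positive by Lemma \ref{Algebra} (2) and (3). For a smooth nondecreasing function $\zeta$, integration by parts gives $\int_M\zeta(v-u)\,\ddb(v-u)\wedge S\le0$. Let $\zeta$ increase to the indicator function of $(0,\infty)$.
\end{proof}

The comparison functions will be the usual ones with logarithmic poles. Let $W$ be a subvariety of codimension $q\ge1$. Patching local generators $f_i$ of its ideal sheaf gives a smooth function $\rho:M\to[0,\frac12]$, locally comparable to $\sum|f_i|^2$, such that $\log\rho$ is quasi-psh \cite[proof of Lemma 2.1]{DP}. Choose $\kappa>0$ with $\chi+\kappa\ddb\log\rho\ge0$. For $0<\epsilon\le\frac12$, put
\[\psi=\kappa\log\rho,\qquad\psi_\epsilon=\kappa\log(\rho+\epsilon)\le0,\qquad\beta_\epsilon=\chi+\ddb\psi_\epsilon.\]
Then $\beta_\epsilon\ge0$, because $\psi_\epsilon$ is a convex function of $\psi$ with slope in $[0,1]$. Write $\nu(u,W)=\inf_{x\in W}\nu(u,x)$. We use three classical facts, in which $c_W>0$ depends only on $W$ and $\psi$.

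(a) For $k\le q$, the forms $\beta_\epsilon^k$ converge weakly to a closed positive current $\beta^k$ as $\epsilon\to0$. If $k<q$, then $\beta^k$ has no mass on $W$. Moreover, $\beta^q\ge c_W[W]$.

These statements are in Chapter III of \cite{DemaillyBook}. The convergence is the monotone continuity of Monge-Amp\`ere products whose poles have codimension at least $k$ (\S4). The second statement follows from the Skoda-El Mir and support theorems (\S2). The third holds because the Lelong numbers of $\psi$, and hence those of $\beta^q$, have a positive lower bound on $W$ (\S\S7--8).

(b) Every quasi-psh function $u$ satisfies $u\le c_W\nu(u,W)\psi+O(1)$.

Indeed, the maximum of a plurisubharmonic function on a ball is convex in the logarithm of the radius. For balls centered on $W$, this gives $u\le\nu(u,W)\log d(\cdot,W)+O(1)$. Now use the \L ojasiewicz inequality $d(\cdot,W)^l\le C\rho$, which holds for some $l$ and $C$ \cite{Lojasiewicz}.

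(c) For a quasi-psh function $u$ and $c>0$, the set $\{x:\nu(u,x)\ge c\}$ is analytic \cite{Siu}. Hence on any subvariety $V$, including $M$, we have $\nu(u,x)=\nu(u,V)$ outside countably many subvarieties of smaller dimension.

\medskip

We now set up the proof of Proposition \ref{Closedness}. Assume its hypotheses, and suppose that $[\alpha]$ is not admissible. For every $p$-dimensional subvariety $W$ and every $s>0$,
\begin{equation}\label{Increasing}
\int_WG_p(\alpha+s\chi)\ge\int_WG_p(\alpha)>0.
\end{equation}
To see this, apply \eqref{Binomial} to an admissible form in $[\alpha+s'\chi]$ with $\beta=(s-s')\chi$, and let $s'\to0$.

Let $\mu$ be the measure of Proposition \ref{Obstruction}. Among the subvarieties of positive $\mu$-measure, which include $M$, choose one of least dimension. Call it $V$, and put $\mu'=\mu|_V/\mu(V)$. By (c) and the choice of $V$,
\begin{equation}\label{Generic}
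\int_M\nu(u,x)\,d\mu'(x)=\nu(u,V)\qquad\text{for every quasi-psh }u.
\end{equation}

The construction has two parameters, $0<\tau<1$ and $0<m<\int_MG_n(\alpha)$. For each $\tau$, fix $\hat\omega\in[\alpha+2\tau\chi]$ such that $\hat\omega-\tau\chi$ is admissible. By \eqref{Increasing}, the constant $b=(\int_MG_n(\hat\omega)-m)/\int_M\chi^n$ is positive. Take positive numbers $r_j\to0$. Proposition \ref{Solvability} gives admissible forms $\omega_j=\hat\omega+\ddb\varphi_j$ with
\begin{equation}\label{Equation}
G_n(\omega_j)=m\mu'_{r_j}+b\chi^n,\qquad\sup_M\varphi_j=0.
\end{equation}
After passing to a subsequence, $\varphi_j$ converges in $L^1$ to a quasi-psh function $\varphi_\infty$, which depends on $\tau$ and $m$. The next two lemmas compare $\omega_j$ with the admissible forms
\[\hat\omega+a\ddb\psi_\epsilon=(\hat\omega-a\chi)+a\beta_\epsilon,\qquad0<a\le\tau.\]
The first lemma is the only place where the hypothesis on proper subvarieties enters.

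\begin{lemma}\label{Small-Lelong}
Let $W$ be a subvariety of codimension $q\ge1$. There is $C_W$, independent of $\tau$ and $m$, such that $\nu(\varphi_\infty,W)\le C_Wm^{1/q}$ whenever $m$ is small enough in terms of $\tau$ and $W$.
\end{lemma}

\begin{proof}
We may assume that $a=\min\{\tau,\frac12c_W\nu(\varphi_\infty,W)\}$ is positive. By (b), there is $B$ such that $\varphi_\infty\le2a\psi+B\le2a\psi_\epsilon+B$ for all $\epsilon$. For $N>0$, let $U$ be the open neighborhood $\{a\psi<-N-B-2\}$ of $W$. Fix any $\epsilon$ so small that $a\psi_\epsilon<-N-B-1$ on $U$. For large $j$, Hartogs' lemma gives $\varphi_j\le2a\psi_\epsilon+B+1$, and so
\[U\subset\{\varphi_j<a\psi_\epsilon-N\}\subset\{\varphi_j<-N\}.\]
Apply Lemma \ref{Comparison} with $k=n$ on the middle set, and keep one term of \eqref{Binomial}. By \eqref{Equation},
\[
a^q\int_UG_{n-q}(\hat\omega-a\chi)\wedge\beta_\epsilon^q\le\int_{\{\varphi_j<-N\}}G_n(\omega_j)\le m+\frac bN\sup_i\int_M|\varphi_i|\chi^n.
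\]
The two ends do not involve $j$. Let $\epsilon\to0$ and then $N\to\infty$. Since $U$ is open, (a) and \eqref{Increasing} give
\[c_Wa^q\int_WG_{n-q}(\alpha)\le m.\]
For small $m$ this forces $a<\tau$. Then $a=\frac12c_W\nu(\varphi_\infty,W)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Small-mass}
Suppose that $V\ne M$. There is $C_1$, independent of $\tau$ and $m$, with the following property. If $m$ is small enough in terms of $\tau$, then for all large $j$ there is an open set $E_j$ such that
\begin{equation}\label{Good-set}
\mu'_{r_j}(E_j)\ge\frac12,\qquad\int_{E_j}G_{n-1}(\omega_j)\wedge\chi\le C_1m.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$, $\rho$, $\kappa$, $\psi$ be the data attached to $W=V$, and put $L_j=|\log r_j|$. Combine Lemma \ref{Heat-Lelong} for $\mu'$ with \eqref{Generic} and Lemma \ref{Small-Lelong}. This gives $C_2>0$, independent of $\tau$ and $m$, such that
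\begin{equation}\label{Depth}
\int_M(-\varphi_j)\,d\mu'_{r_j}\le C_2m^{1/q}L_j
\end{equation}
for small $m$ and large $j$. Put $a=8C_2m^{1/q}/\kappa$, and take $m$ so small that $a\le\tau$. We will use
\[E_j=\{\varphi_j>a\psi+N\},\]
where $N$ is large and independent of $j$.

We first choose $N$ to obtain the mass bound. As $\epsilon$ decreases to $0$, the sets $E_{j,\epsilon}=\{\varphi_j>a\psi_\epsilon+N\}$ increase to $E_j$. Since $\varphi_j\le0$, they lie in the compact set $K_N=\{a\psi\le-N\}$. By Lemma \ref{Comparison} with $k=n-1$ and \eqref{Binomial},
\[
\int_{E_{j,\epsilon}}G_{n-1}(\omega_j)\wedge\chi\le\sum_{l=0}^{n-1}\binom{n-1}la^l\int_{K_N}G_{n-1-l}(\hat\omega-a\chi)\wedge\beta_\epsilon^l\wedge\chi.
\]
For $l\ge q$, replace $K_N$ by $M$. The integral becomes $\int_MG_{n-1-l}(\alpha+(2\tau-a)\chi)\wedge\chi^{l+1}$. So these terms add up to at most $C_3a^q$, with $C_3$ independent of $\tau$ and $m$. For $l<q$, the upper limit of the integral as $\epsilon\to0$ is at most the same integral with $\beta^l$ in place of $\beta_\epsilon^l$. By (a), this tends to $0$ as $N\to\infty$, because $K_N$ decreases to $V$. Hence we can fix $N$ such that, for all $j$,
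\[\int_{E_j}G_{n-1}(\omega_j)\wedge\chi\le(C_3+1)a^q=(C_3+1)(8C_2/\kappa)^q\,m.\]

It remains to bound the measure of $E_j$. By \eqref{Depth} and Markov's inequality, $\varphi_j\ge-3C_2m^{1/q}L_j$ outside a set of $\mu'_{r_j}$-measure at most $\frac13$. Since $\rho$ vanishes on $V$,
\[\int_M\rho\,d\mu'_{r_j}=\int_VH_{r_j}\rho\,d\mu'\le r_j\sup_M|\Delta\rho|.\]
So $\rho\le\sqrt{r_j}$, that is $a\psi\le-4C_2m^{1/q}L_j$, outside a set of $\mu'_{r_j}$-measure $O(\sqrt{r_j})$. As soon as $C_2m^{1/q}L_j>N$, every point outside these two sets lies in $E_j$. Thus $\mu'_{r_j}(E_j)\ge\frac12$ for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Closedness}]
We claim that for each $\tau$ we can choose $m$ such that \eqref{Good-set} holds for large $j$, with $C_1$ independent of $\tau$, and such that
\begin{equation}\label{Small-error}
\int_M\nu(\varphi_\infty,x)\,d\mu(x)\le\tau.
\end{equation}

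If $V=M$, take $m=\frac12\int_MG_n(\alpha)$ and $E_j=M$. The integral in \eqref{Good-set} equals $\int_MG_{n-1}(\alpha+2\tau\chi)\wedge\chi$, which is bounded independently of $\tau$. By \eqref{Generic}, the integral in \eqref{Small-error} equals $\nu(\varphi_\infty,M)=0$.

If $V\ne M$, keep $\tau$ fixed and let $m$ tend to $0$ along a sequence. Lemma \ref{Small-Lelong} with $W=\{x\}$ shows that $\nu(\varphi_\infty,x)\to0$ for every $x\in M$. Since $\hat\omega$ is fixed, \eqref{Monotone} bounds these Lelong numbers independently of $m$ and $x$. So for small $m$ in the sequence, dominated convergence gives \eqref{Small-error} and Lemma \ref{Small-mass} gives \eqref{Good-set}. This proves the claim.

By \eqref{Equation} and Lemma \ref{Algebra} (5), we have $m\mu'_{r_j}\le n\sigma(\omega_j)\,G_{n-1}(\omega_j)\wedge\chi$. The Cauchy-Schwarz inequality and \eqref{Good-set} give
\[
\frac14\le\int_{E_j}\frac{d\mu'_{r_j}}{\sigma(\omega_j)}\int_{E_j}\sigma(\omega_j)\,d\mu'_{r_j}\le nC_1\int_M\sigma(\omega_j)\,d\mu'_{r_j}.
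\]
Since $\sigma(\omega_j)>0$ and $\mu_r\ge\mu(V)\mu'_r$, Proposition \ref{Obstruction} and \eqref{Small-error} imply
\[\frac{\mu(V)}{4nC_1}\le\limsup_{j\to\infty}\int_M\sigma(\omega_j)\,d\mu_{r_j}\le(2+C_0)\tau.\]
The left side is positive and independent of $\tau$. This is a contradiction for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (1), and let $\omega=\omega_0+\ddb\varphi$ be the solution. It is admissible by Lemma \ref{Algebra} (1), so $\omega-\delta\chi$ is admissible for some $\delta\in(0,1)$. For any test family, (A) and (B) give $\omega_{t,\varphi}:=\omega_{t,0}+\ddb\varphi\ge\omega$. So $\omega_{t,\varphi}-\delta\chi$ is admissible. By \eqref{Binomial},
\[G_p(\omega_{t,\varphi})\ge\delta^p\chi^p\quad(p<n),\qquad G_n(\omega_{t,\varphi})\ge G_n(\omega)=\tfrac12\chi^n.\]
Integrating over subvarieties gives (2) with $\epsilon_1=\delta^n/n$.

Condition (2) implies (3) because $\omega_0+t\chi$ is a test family, and (3) clearly implies (4).

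Assume (4). Then $\int_VG_p(\omega_{t,0})>0$ for all $t\ge0$ and all $p$-dimensional subvarieties $V$, including $M$. Let $\mathcal T$ be the set of $t\ge0$ such that $[\omega_{t,0}]$ is admissible. It is open in $[0,\infty)$, and it is nonempty by (C). Suppose that $t_k\in\mathcal T$ and $t_k\to t$. For any $\tau>0$, we have $\omega_{t,0}+\tau\chi\ge\omega_{t_k,0}$ for large $k$, so $[\omega_{t,0}+\tau\chi]$ is admissible. Proposition \ref{Closedness} gives $t\in\mathcal T$. Hence $\mathcal T=[0,\infty)$, and $[\omega_0]$ is admissible.

Since $Z_M(\omega_0)=0$, we can apply Proposition \ref{Solvability} with $f=\frac12$. By \eqref{Sine}, the resulting admissible form in $[\omega_0]$ satisfies $\sin(\theta_0-Q)=0$. We also have $\theta_0-\pi<0<Q<P+\pi<\theta_0+\pi$. Therefore $Q=\theta_0$, which is \eqref{dHYM}.
\end{proof}

\end{document}
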